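\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\g}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\NN}{{\cN_{\lambda,\mu}}^{\nu}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{An elliptic algebra of surface defects for every simple Lie algebra and its selection rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bullimore, Fluder, Hollands and Richmond proposed that surface defects in class $\mathcal S$ theories of type $A_{N-1}$ act on the superconformal index through an algebra of elliptic difference operators, labeled by irreducible representations and obeying the selection rule of the tensor product. We construct an algebra of elliptic difference operators labeled by the irreducible representations of any simple Lie algebra, with finite formulae for the operators and the structure constants. The main result is its selection rule, with all three fugacities turned on. A structure constant is non-zero whenever the tensor product multiplicity is non-zero, and it vanishes unless the generalized Horn inequalities hold. Combined with the recent saturation theorem for even spin groups, this gives exactly the tensor product rule in type $D$. The proof uses a Weyl character formula for elliptic difference operators and a wall-crossing argument.
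\end{abstract}

\section{Introduction}

A theory of class $\mathcal S$ is specified by a simply-laced Lie algebra $\g$ and a punctured Riemann surface. It is expected to carry one surface defect for each irreducible representation $R_\lambda$ of $\g$, which descends from a codimension-four defect in six dimensions. For symmetric tensor representations of $su(N)$, Gaiotto, Rastelli and Razamat showed that these defects act on the superconformal index by difference operators~\cite{GRR}. The other representations of $su(N)$ were treated in the Schur limit in~\cite{ABFH}.

For general fugacities $(p,q,t)$, Bullimore, Fluder, Hollands and Richmond~\cite{BFHR} looked for $su(N)$ operators $G_\lambda$ that are sums over the weights of $R_\lambda$ and close into a commutative algebra,
\begin{equation}\label{algebra}
G_\lambda\circ G_\mu=\sum_\nu \NN(p,q,t)\,G_\nu .
\end{equation}
They imposed the \emph{selection rule} that $\NN=0$ unless $R_\nu\subset R_\lambda\otimes R_\mu$. They postulated values for the structure constants, and found a consistent solution for small Young diagrams in low rank.

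Parts of this proposal have since been proved. Noumi and Sano showed that the symmetric tensor operators are polynomials in the Ruijsenaars operators~\cite{NS}. Van Diejen and G\"orbe defined elliptic Littlewood--Richardson coefficients for $su(N)$ by restricting the Ruijsenaars operators to a lattice of partitions, and showed that they vanish unless the diagram $\nu$ contains $\lambda$ and $\mu$~\cite{vDG}. Outside type $A$, the Macdonald limit of the index has been studied in~\cite{LPR,MST}. Komori and Hikami found commuting elliptic operators $L_\lambda$ for all root systems~\cite{KH,Komori}. These multiply as $L_\lambda L_\mu=L_{\lambda+\mu}$, so they do not themselves fuse like irreducible representations.

In this paper we construct the algebra~\eqref{algebra} for every $\g$ and prove a selection rule for it. Write $t=q^k$, let $\rho$ be the Weyl vector, and let $\cA$ be the span of the $L_\lambda$.

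\begin{theorem}
Let $\g$ be any simple Lie algebra.
\begin{enumerate}
\item[(i)] For generic $(p,q,t)$ there is a unique basis $\{G_\lambda\}$ of $\cA$ such that
\begin{equation}\label{defining}
(G_\lambda f)(k\rho)=d_\lambda\, f(k\rho+\lambda)
\end{equation}
for all functions $f$, where $d_\lambda$ is the product~\eqref{dim}. The operator $G_\lambda$ is a sum over the weights of $R_\lambda$. The operators and their structure constants are given by~\eqref{Gformula} and~\eqref{Nformula}. At $p=0$ the $\NN$ are the structure constants of the Macdonald polynomials of $\g$.
\item[(ii)] If $R_\nu\subset R_\lambda\otimes R_\mu$, then $\NN(p,q,t)$ is not identically zero.
\item[(iii)] If $\NN(p,q,t)$ is not identically zero, then $\lambda+\mu-\nu$ lies in the root lattice and $R_{n\nu}\subset R_{n\lambda}\otimes R_{n\mu}$ for some integer $n\geq1$.
\end{enumerate}
\end{theorem}

The last condition in (iii) is equivalent to a finite list of linear inequalities on $(\lambda,\mu,\nu)$, the generalized Horn inequalities~\cite{BK,Kumar}. Thus the non-zero structure constants generate exactly the same cone as the non-zero tensor product multiplicities.

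The \emph{saturation property} of $\g$ says that the conclusion of (iii) implies $R_\nu\subset R_\lambda\otimes R_\mu$. It was proved for $su(N)$ in~\cite{KT}, for $so(8)$ in~\cite{KKM}, and for all $so(2N)$, including spinor representations, in the recent preprint~\cite{Spin}. Using these results we obtain the following.

\begin{corollary}
In types $A$ and $D$, $\NN(p,q,t)\not\equiv0$ if and only if $R_\nu\subset R_\lambda\otimes R_\mu$.
\end{corollary}

In type $E$ the same equivalence would follow from the saturation conjecture of Kapovich and Millson (see~\cite{Kumar}), which we do not prove. For non-simply-laced $\g$ the dilation in (iii) cannot in general be removed, as an example in \S\ref{sec:mac} shows.

Some degenerate cases have a history of their own. At $p=q=0$, parts (ii) and (iii) correspond to theorems of Kapovich, Leeb and Millson on spherical Hecke algebras~\cite{KLM}. At $p=0$ in type $A$ the question belongs to Stanley's conjectures~\cite{Stanley}, on which there is very recent work~\cite{Mickler,Safonkin}. Our concern is the elliptic algebra for general $\g$.

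The proof of (iii) starts from the values $t=q^k$ with $k$ a large integer, which determine $\NN$ completely. There we write $G_\lambda$ as a ratio of two sums over the Weyl group. This is an elliptic operator version of the Weyl formula for Macdonald polynomials~\cite{ES,Chalykh}, and it rests on quasi-invariance conditions of the kind used in~\cite{Chalykh,CEO}. It expresses $\NN$ as a sum over three copies of the Weyl group, which we analyze with the combinatorics of Arthur's truncation~\cite{Arthur}. That step is modeled on the vanishing of contributions from unstable strata in geometric invariant theory~\cite{Kirwan,Teleman}.

\medskip

The paper is organized as follows. In \S\ref{sec:algebra} we construct the operators and prove (i) and (ii). In \S\ref{sec:weyl} we derive the Weyl formula, and in \S\ref{sec:selection} we prove (iii). Open questions are collected in \S\ref{sec:discussion}. Two lemmas on zeros and poles are proved in Appendices~\ref{app:zeros} and~\ref{app:local}.

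\section{Elliptic algebra of surface defects}\label{sec:algebra}

\subsection{Commuting difference operators}

Let $\Phi$ be the root system of $\g$, spanning a Euclidean space $V$. We denote the simple roots, simple reflections and fundamental weights by $\alpha_i$, $s_i$ and $\omega_i$, with $i\in I$. The Weyl group is $W$, the weight and root lattices are $P$ and $Q$, the set of dominant weights is $P_+$, and $Q_+=\sum_i\mathbb Z_{\geq0}\alpha_i$. We write $\mu\leq\lambda$ if $\lambda-\mu\in Q_+$. The height $\hgt$ is the linear function with $\hgt\alpha_i=1$. The set of weights of $R_\lambda$ is $\wt(\lambda)$, and $R_{\lambda^*}$ is the dual representation. For $x\in V_{\mathbb C}$ put
\[
x_\alpha=\frac{2(x,\alpha)}{(\alpha,\alpha)},\qquad (T^\gamma f)(x)=f(x+\gamma).
\]

Let $|p|<1$, $q=e^{2\pi i\hbar}$ and $t=q^k$. We use the odd entire function
\[
[z]=q^{-z/2}\,\theta(q^z;p),\qquad \theta(u;p)=\prod_{i\geq0}(1-up^i)(1-p^{i+1}/u),
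\]
and always assume that $[m]\neq0$ for non-zero integers $m$. We call $k$ \emph{generic} if $[m+nk]\neq0$ for all integers $(m,n)\neq(0,0)$. In this subsection $k$ is either generic or a positive integer.

An affine root is a function $\mathsf a(x)=x_\alpha+m$ with $\alpha\in\Phi$ and $m\in\mathbb Z$. It is positive if $m>0$, or if $m=0$ and $\alpha>0$. Its reflection is $s_{\mathsf a}x=x-\mathsf a(x)\alpha$, and we associate to it the operator
\begin{equation}\label{Rop}
\mathsf R_{\mathsf a}=\frac{[\mathsf a+k]}{[\mathsf a]}+\frac{[k]\,[\mathsf a-k\hgt\alpha]}{[k\hgt\alpha]\,[\mathsf a]}\,s_{\mathsf a}.
\end{equation}
Let $\mathsf b_i$, $i\in I\cup\{0\}$, be the simple affine roots. For $\lambda\in P_+$ choose a reduced expression $T^\lambda=s_{i_1}\cdots s_{i_l}\pi$ in the extended affine Weyl group $\widehat W=W\ltimes P$, where $\pi$ has length zero. The affine roots $\mathsf a_r=s_{i_1}\cdots s_{i_{r-1}}\mathsf b_{i_r}$ are then the $x_\alpha+m$ with $\alpha>0$ and $0\leq m<\lambda_\alpha$. Define
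\begin{equation}\label{Yop}
\mathsf Y^\lambda=\mathsf R_{\mathsf a_1}\cdots\mathsf R_{\mathsf a_l}T^\lambda=\mathsf T_1\cdots\mathsf T_l\,\pi,\qquad
\mathsf T_r=\frac{[\mathsf b_{i_r}+k]}{[\mathsf b_{i_r}]}\,s_{i_r}+\frac{[k]\,[\mathsf b_{i_r}-kh_r]}{[kh_r]\,[\mathsf b_{i_r}]},
\end{equation}
where $h_r$ is the height of the root $\alpha$ in $\mathsf a_r$. Let $L_\lambda$ be the difference operator obtained by moving all elements of $W$ to the right and deleting them. It agrees with $\mathsf Y^\lambda$ on $W$-invariant functions.

We use the following theorem of Komori and Hikami~\cite{KH}; see also \cite[\S\S3,5]{Komori}. The operator $\mathsf Y^\lambda$ does not depend on the reduced expression, it preserves $W$-invariant functions, and $\mathsf Y^\lambda\mathsf Y^\mu=\mathsf Y^{\lambda+\mu}$. Consequently $L_\lambda$ commutes with $W$ and
\[
L_\lambda L_\mu=L_{\lambda+\mu}.
\]
The span $\cA$ of the $L_\lambda$ is therefore a commutative algebra. We need the following information about the coefficients, which is proved in Appendix~\ref{app:zeros}.

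\begin{lemma}\label{lem:coeff}
We have $L_\lambda=\sum_{\gamma\in\wt(\lambda)}A_{\lambda,\gamma}(x)T^\gamma$, where the coefficients have poles only on divisors $[x_\alpha+m]=0$ with $m\in\mathbb Z$. Set $A_{\lambda,\gamma}=0$ for $\gamma\notin\wt(\lambda)$.
\begin{enumerate}
\item[(a)] For $\gamma\in W\lambda$ the coefficient $A_{\lambda,\gamma}$ equals
\begin{equation}\label{extreme}
A_\gamma(x)=\prod_{\alpha:\,\gamma_\alpha>0}\ \prod_{m=0}^{\gamma_\alpha-1}\frac{[x_\alpha+m+k]}{[x_\alpha+m]}.
\end{equation}
\item[(b)] Let $n\in\mathbb Z$ and $\gamma'=s_\alpha\gamma-n\alpha$. Along the hyperplane $x_\alpha=n$, the function $A_{\lambda,\gamma}$ has at most a simple pole and $A_{\lambda,\gamma}+A_{\lambda,\gamma'}$ has no pole.
\item[(c)] For generic $k$, $A_{\lambda,\gamma}$ vanishes on the hyperplanes $x_\alpha+m+k=0$ with $\alpha\in\Phi$ and $0\leq m<\gamma_\alpha$.
\end{enumerate}
\end{lemma}

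\subsection{The algebra of surface defects}

Let $k$ be generic and put $o=k\rho$. As was done for $su(N)$ in~\cite{vDG}, we restrict the operators to the points $o+\mu$ with $\mu\in P_+$. All coefficients are finite there. Moreover
\[
A_{\lambda,\gamma}(o+\mu)=0\qquad\text{if }\mu+\gamma\notin P_+ .
\]
Indeed, if $(\mu+\gamma)_{\alpha_i}<0$, then Lemma~\ref{lem:coeff}(c) applies with $\alpha=-\alpha_i$ and $m=\mu_{\alpha_i}$. In particular
\[
(L_\lambda f)(o)=\sum_{\eta\in P_+,\ \eta\leq\lambda}A_{\lambda,\eta}(o)\,f(o+\eta).
\]
This system is triangular, with non-zero diagonal entries
\begin{equation}\label{dim}
d_\lambda=A_\lambda(o)=\prod_{\alpha>0}\prod_{m=0}^{\lambda_\alpha-1}\frac{[k\rho_\alpha+m+k]}{[k\rho_\alpha+m]} .
\end{equation}
Hence~\eqref{defining} has a unique solution in $\cA$, and these solutions form a basis. Inverting the triangular matrix gives
\begin{equation}\label{Gformula}
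G_\lambda=\sum_{r\geq0}\ \sum_{\lambda=\eta_0>\eta_1>\cdots>\eta_r}(-1)^r\prod_{i=1}^r\frac{A_{\eta_{i-1},\eta_i}(o)}{d_{\eta_i}}\;L_{\eta_r},
\end{equation}
a finite sum over chains of dominant weights. Since $\wt(\eta)\subset\wt(\lambda)$ for dominant $\eta\leq\lambda$, we can write
\[
G_\lambda=\sum_{\gamma\in\wt(\lambda)}C_{\lambda,\gamma}(x)\,T^\gamma,\qquad C_{\lambda,\gamma}=A_\gamma\quad\text{for }\gamma\in W\lambda .
\]
This is the form required in~\cite{BFHR}.

To find the structure constants we evaluate $G_\mu G_\lambda f$ at $o$. By~\eqref{defining} the result is $d_\mu(G_\lambda f)(o+\mu)$, and by~\eqref{algebra} it is $\sum_\nu\NN d_\nu f(o+\nu)$. Therefore
\begin{equation}\label{Nformula}
\NN=\frac{d_\mu}{d_\nu}\,C_{\lambda,\nu-\mu}(k\rho+\mu).
\end{equation}
Three consequences are immediate.
\begin{itemize}
\item $\NN$ is a polynomial in the brackets $[m+nk]$, divided by a product of finitely many brackets with $(m,n)\neq(0,0)$.
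\item $\NN$ vanishes unless $\nu-\mu\in\wt(\lambda)$. In particular it vanishes unless $\lambda+\mu-\nu\in Q$.
\item If $\nu-\mu\in W\lambda$, then $\NN$ is a single ratio of theta-functions. For instance,
\[
{\cN_{\lambda^*,\lambda}}^{0}=\prod_{\alpha>0}\prod_{m=0}^{\lambda_\alpha-1}\frac{[k\rho_\alpha+m+k]\,[k\rho_\alpha+m+1-k]}{[k\rho_\alpha+m]\,[k\rho_\alpha+m+1]} .
\]
\end{itemize}

Condition~\eqref{defining} has a direct meaning for the index. Let $\mathcal I(x,y)$ be the normalized index of a theory with two full punctures. Suppose that each $L_\lambda$ acts in the same way on $x$ and on $y$, as S-duality leads one to expect. Then
\begin{equation}\label{higgs}
G_\lambda^{(y)}\cdot\mathcal I(k\rho,y)=d_\lambda\,\mathcal I(k\rho+\lambda,y).
\end{equation}
Setting $x=k\rho$ closes the first puncture. So $G_\lambda$ inserts the defect obtained by closing a full puncture with vortex flux $\lambda$, as anticipated in the discussion section of~\cite{BFHR}. None of our proofs uses this interpretation.

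\subsection{Examples}

\subsubsection*{Type $A$}

Let $h_j$ be the weights of the fundamental representation of $su(N)$, and introduce fugacities $a_j=q^{-(x,h_j)}$. The weights $\omega_r$ are minuscule, so $G_{\omega_r}=\sum_{\gamma\in W\omega_r}A_\gamma T^\gamma$. This is the conjugated operator $\bar G_{(1^r)}$ of~\cite{BFHR}.

The operator $\bar G_{(r)}$ of~\cite{BFHR} lies in $\cA$ by~\cite{NS}. Its term with vortex numbers $(m_1,\ldots,m_N)$ contains the factor $\theta(ta_{j-1}/a_j;p)$ whenever $j>1$ and $m_j>0$. This factor vanishes at $x=o$, so $\bar G_{(r)}$ equals $G_{r\omega_1}$ up to normalization. For $su(2)$, equation~\eqref{Nformula} gives
\[
{\cN_{1,r}}^{r-1}=\frac{\theta(t^2q^{r-1};p)\,\theta(q^r;p)}{\theta(tq^{r-1};p)\,\theta(tq^r;p)},
\]
in agreement with~\cite{BFHR}.

\subsubsection*{The adjoint defect}

Let $\g$ be simply-laced, with highest root $\vartheta$ and Coxeter number $h$. The operator $L_\vartheta$ is known explicitly~\cite{KH,ChalykhLax}:
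\[
L_\vartheta=\sum_{\alpha\in\Phi}\ \prod_{\beta:\,(\alpha,\beta)>0}\frac{[x_\beta+k]}{[x_\beta]}\left(\frac{[x_\alpha+1+k]}{[x_\alpha+1]}\,T^\alpha+\frac{[k]\,[x_\alpha+1-k(h-1)]}{[k(h-1)]\,[x_\alpha+1]}\right).
\]
Only $\alpha=\vartheta$ contributes at $x=o$, so
\[
G_\vartheta=L_\vartheta-\frac{[1]\,[k]}{[k(h-1)]\,[k(h-1)+1]}\prod_{\beta:\,(\vartheta,\beta)>0}\frac{[k\hgt\beta+k]}{[k\hgt\beta]} .
\]
For $E_8$ this is the operator of the smallest non-trivial representation, the $\mathbf{248}$.

\subsection{The Macdonald limit}\label{sec:mac}

At $p=0$ we have the identity
\[
\frac{[u+k]}{[u]}+\frac{[k]\,[u-z]}{[z]\,[u]}=\frac{[z+k]}{[z]} .
\]
Each $\mathsf T_r$ in~\eqref{Yop} then differs by a constant from the Demazure--Lusztig operator $t^{1/2}+\frac{[\mathsf b_i+k]}{[\mathsf b_i]}(s_i-1)$, with $i=i_r$. Thus $\mathsf Y^\lambda$ is an element of the affine Hecke algebra that preserves $W$-invariant functions.

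We now use standard facts from~\cite{Macdonald}. By the Satake isomorphism, such an element acts on invariant functions as a Macdonald operator $\mathsf M_f$, with $f\in\mathbb C[P]^W$. The map $f\mapsto\mathsf M_f$ is an injective homomorphism, and a leading term $e^\lambda$ of $f$ gives the leading term $A_\lambda T^\lambda$. The eigenfunctions of $\mathsf M_f$ are the Macdonald polynomials $P^\vee_\beta$ of the dual root system, with eigenvalues $f(q^{\beta+k\rho^\vee})$. They are related to the Macdonald polynomials $P_\lambda$ of $\g$ by the symmetry
\[
\frac{P^\vee_\beta(q^{\lambda+k\rho})}{P^\vee_\beta(q^{k\rho})}=\frac{P_\lambda(q^{\beta+k\rho^\vee})}{P_\lambda(q^{k\rho^\vee})}.
\]

Write $G_\lambda=\mathsf M_f$ and apply~\eqref{defining} to each $P^\vee_\beta$. The symmetry shows that $f$ is proportional to $P_\lambda$, and the leading terms give $f=P_\lambda$. Hence $\NN(0,q,t)$ is the coefficient of $P_\nu$ in $P_\lambda P_\mu$. This completes the proof of (i).

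At $t=q$ the $P_\lambda$ become the characters of $\g$. So $\NN(0,q,t)$ tends to the multiplicity of $R_\nu$ in $R_\lambda\otimes R_\mu$ as $t\to q$, which proves (ii).

The converse of (ii) fails for $so(5)$, as observed for Hecke algebras in~\cite{KLM}. At $q=0$ the characters expand as
\[
\chi_{\mathbf5}=P_{\mathbf5}+t^2,\qquad \chi_{\mathbf{10}}=P_{\mathbf{10}}+tP_{\mathbf5}+t+t^3,\qquad \chi_{\mathbf{14}}=P_{\mathbf{14}}+tP_{\mathbf{10}}+t^2P_{\mathbf5}+t^2+t^4 .
\]
From $\chi_{\mathbf5}^2=\chi_{\mathbf{14}}+\chi_{\mathbf{10}}+1$ we get ${\cN_{\mathbf5,\mathbf5}}^{\mathbf5}(0,0,t)=t(1-t)$, although $\mathbf5\not\subset\mathbf5\otimes\mathbf5$.

\section{A Weyl character formula for difference operators}\label{sec:weyl}

In this section $k$ is a positive integer. The point $o=k\rho$ then lies in $P$, so the lattice through $o$ is invariant under the Weyl group.

\subsection{Formal difference operators}

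Call a set \emph{bounded above} if it lies in a finite union of sets $\eta-Q_+$. The sums $\sum_\gamma g_\gamma(x)T^\gamma$ with meromorphic coefficients and support bounded above form a ring. Each $L_\mu$ is invertible in this ring, by a geometric series. We may therefore define $L_{\lambda-\mu}=L_\lambda L_\mu^{-1}$, which extends $L_\eta$ multiplicatively to all $\eta\in P$. The leading term of $L_\eta$ is $T^\eta$ times a product of factors $[x_\alpha+m]^{\pm1}$.

Let $\hA$ be the commutative ring of series $F=\sum_\eta F_\eta L_\eta$ with constant coefficients and support bounded above. For $j\in I$, let $\hA_j$ be the subring of series supported on $\eta_{\alpha_j}\geq0$. A set of dominant weights that is bounded above is finite, so
\begin{equation}\label{intersection}
\bigcap_{j\in I}\hA_j=\cA .
\end{equation}

We write $\la x|F|x'\ra$ for the coefficient of $T^{x'-x}$ in $F$, evaluated at $x$. It receives contributions from finitely many $L_\eta$. We claim that
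\begin{equation}\label{sinv}
\la s_jx|F|s_jx'\ra=\la x|F|x'\ra\qquad\text{for }F\in\hA_j .
\end{equation}
It suffices to take $F=L_\lambda L_\mu^{-1}$ with $\lambda,\mu\in P_+$ and $\mu_{\alpha_j}=0$. Both $L_\mu$ and its leading term $A_\mu T^\mu$ then commute with $s_j$. Hence so does each term of the geometric series for $L_\mu^{-1}$, which proves~\eqref{sinv}.

For generic $x$ and $x'\in x+P$, triangularity gives a unique series $\Psi(x',x)\in\hA$ with
\[
\la x|\Psi(x',x)|x''\ra=\delta_{x',x''}\qquad\text{for all }x''\in x+P .
\]
It is supported on $\eta\leq x'-x$, and it satisfies
\begin{equation}\label{move}
\la x|\Psi(x',x)\,F|x''\ra=\la x'|F|x''\ra\qquad\text{for }F\in\hA .
\end{equation}

At fixed $x'-x$, the matrix elements $\la x|F|x'\ra$ and the coefficients of $\Psi(x',x)$ are meromorphic in $x$, with poles only on divisors $[x_\alpha+m]=0$. Such divisors pass through every point of $P$, so we must check that we can specialize to the lattice. Call $x\in P$ \emph{admissible} if $|x_\alpha|\geq k$ for all roots, that is, if $x\in W(o+P_+)$.

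\begin{lemma}\label{lem:local}
Let $x$ and $x'$ be admissible.
\begin{enumerate}
\item[(a)] The matrix elements $\la x|F|x'\ra$ and the coefficients of $\Psi(x',x)$, regarded as meromorphic functions at fixed $x'-x$, are holomorphic at $x$.
\item[(b)] The series $\psi_x=\Psi(x,o)$ satisfy $\psi_x+\psi_{s_jx}\in(1+\psi_{s_jo})\,\hA_j$ for all $j\in I$.
\end{enumerate}
\end{lemma}

The proof is given in Appendix~\ref{app:local}. By (a), equations~\eqref{sinv} and~\eqref{move} remain valid at admissible points.

\subsection{The character formula}

Define the Weyl denominator $D=\sum_{w\in W}\psi_{wo}$. It equals $1$ plus lower terms. Pairing $w$ with $s_jw$ in Lemma~\ref{lem:local}(b), we see that $D/(1+\psi_{s_jo})$ lies in $\hA_j$. This ratio also equals $1$ plus lower terms, so it is invertible in $\hA_j$. It follows that
\begin{equation}\label{rankone}
(\psi_x+\psi_{s_jx})\,D^{-1}\in\hA_j\qquad\text{for admissible }x .
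\end{equation}

For fixed $\lambda$ and large $k$, no denominator in~\eqref{Gformula} vanishes, so $G_\lambda$ is well defined.

\begin{proposition}
For each $\lambda\in P_+$ and all sufficiently large integers $k$,
\begin{equation}\label{weyl}
G_\lambda=d_\lambda\,\frac{\sum_{w\in W}\psi_{w(\lambda+k\rho)}}{\sum_{w\in W}\psi_{w(k\rho)}} .
\end{equation}
\end{proposition}

\begin{proof}
Let $F$ be the ratio of the two sums. By~\eqref{rankone} and~\eqref{intersection}, $F$ is a combination of the $L_\eta$ with $\eta\in P_+$ and $\eta\leq\lambda$.

If $x\in o+P_+$ and $w\neq1$, then $x-wx$ is an element of $Q_+$ of height at least $k$. Hence $F-\psi_{o+\lambda}$ involves only those $L_\eta$ with $\hgt\eta\leq\hgt\lambda-k$. For $k>\hgt\lambda$ and dominant $\eta$ we conclude that
\[
\la o|F|o+\eta\ra=\la o|\psi_{o+\lambda}|o+\eta\ra=\delta_{\lambda,\eta}.
\]
This is the triangular system that determines $G_\lambda/d_\lambda$.
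\end{proof}

\subsection{Structure constants as sums over the Weyl group}

Fix $(\lambda_1,\lambda_2,\lambda_3)=(\lambda,\mu,\nu^*)$. For $w=(w_1,w_2,w_3)\in W^3$, put $x_i=w_i(\lambda_i+k\rho)$ and define
\begin{equation}\label{cdef}
c(w)=\la o|\psi_{x_1}\psi_{x_2}D^{-1}|{-x_3}\ra=\la x_2|\psi_{x_1}D^{-1}|{-x_3}\ra=\la x_1|\psi_{x_2}D^{-1}|{-x_3}\ra .
\end{equation}
The three expressions agree by~\eqref{move}. We sum the second one over $w_1$ using~\eqref{weyl}, and then use the $W$-invariance of $G_\lambda$:
\[
\sum_{w\in W^3}c(w)=\frac{|W|}{d_\lambda}\sum_{u\in W}\la o+\mu|G_\lambda|u(o+\nu)\ra .
\]
For large $k$ and $u\neq1$, the shift $u(o+\nu)-o-\mu$ is not a weight of $R_\lambda$. Only $u=1$ remains, and~\eqref{Nformula} gives an elliptic analogue of Steinberg's formula,
\begin{equation}\label{steinberg}
\NN=\frac{d_\lambda d_\mu}{d_\nu}\,\frac1{|W|}\sum_{w\in W^3}c(w).
\end{equation}

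We will use only two properties of $c$. For $J\subset I$, let $W_J$ be the subgroup generated by the $s_j$ with $j\in J$.
\begin{itemize}
\item[(S)] \emph{Support.} $c(w)=0$ unless $\sum_iw_i(\lambda_i+k\rho)-k\rho\in Q_+$.
\item[(B)] \emph{Balance.} For every $J$, if two of the arguments of $c$ are summed over cosets $W_Jw_i$, then the result is invariant under left multiplication of the third argument by $W_J$.
\end{itemize}
Property (S) follows from the first expression in~\eqref{cdef}, because $\psi_{x_1}\psi_{x_2}D^{-1}$ is supported on $\eta\leq x_1+x_2-2o$.

To prove (B), sum the second expression over $W_Jw_1$. By~\eqref{rankone} the operator then lies in $\hA_j$ for all $j\in J$. By~\eqref{sinv} the sum is invariant under the simultaneous action of $W_J$ on $w_2$ and $w_3$. A further sum over either of these arguments is therefore invariant in the other. The remaining case follows in the same way from the third expression.

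\section{The selection rule}\label{sec:selection}

\subsection{The eigencone}

Let $U$ be the compact group of $\g$, and identify $V$ with a Cartan subspace of the Hermitian elements $i\operatorname{Lie}U$. Let $\Gamma\subset V^3$ be the set of triples $\zeta=(\zeta_1,\zeta_2,\zeta_3)$ for which there exist $X_i$ in the $U$-orbit of $\zeta_i$ with
\[
X_1+X_2+X_3=0 .
\]
This set is closed and $W^3$-invariant. We need two classical facts, valid for all semisimple $\g$~\cite[\S1 and Theorem 3.1]{Kumar}. First, $\Gamma$ meets each product of three closed Weyl chambers in a convex cone. Second, for dominant weights,
\begin{equation}\label{cone}
(\lambda,\mu,\nu^*)\in\Gamma\quad\Longleftrightarrow\quad R_{n\nu}\subset R_{n\lambda}\otimes R_{n\mu}\ \text{ for some }n\geq1 .
\end{equation}

For $J\subset I$, let $\Phi_J$ be the root subsystem with simple roots $\alpha_j$, $j\in J$. We denote its span by $V_J$, its fundamental weights by $\omega_j^J\in V_J$, its compact group by $U_J\subset U$, and its eigencone by $\Gamma_J\subset V_J^3$. The component of $v\in V$ orthogonal to $V_J$ is $v^J$. For $w\in W^3$ we abbreviate
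\[
\Sigma_w\zeta=w_1\zeta_1+w_2\zeta_2+w_3\zeta_3 .
\]
If the projection of $(w_1\zeta_1,w_2\zeta_2,w_3\zeta_3)$ to $V_J^3$ lies in $\Gamma_J$, then adding back the orthogonal components gives
\begin{equation}\label{levi}
X_1+X_2+X_3=(\Sigma_w\zeta)^J\qquad\text{with }X_i\in U_J\cdot w_i\zeta_i .
\end{equation}

\subsection{Truncated sums and wall-crossing}

For $K\subset J\subset I$ we introduce two indicator functions on $V$:
\begin{align*}
\hat\tau_K^J(v)=1\quad&\Longleftrightarrow\quad (v,\omega_j^J)>0\ \text{ for all }j\in J\setminus K,\\
\tau_J(v)=1\quad&\Longleftrightarrow\quad (v^J,\alpha_i)>0\ \text{ for all }i\in I\setminus J .
\end{align*}
They obey Langlands' combinatorial lemma (\cite[\S8]{Arthur}, \cite[\S1.7]{LW}), which states that for each $K$
\begin{equation}\label{langlands}
\sum_{J:\,K\subset J\subset I}(-1)^{|J\setminus K|}\,\hat\tau_K^J(v)\,\tau_J(v)=\delta_{K,I}.
\end{equation}

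Given a function $c$ on $W^3$, a coset $\mathcal C=W_J^3w$ and an auxiliary triple $\zeta\in V^3$, define the truncated sum
\[
\Lambda_J(\mathcal C,\zeta)=\sum_{K\subset J}\frac{(-1)^{|J\setminus K|}}{|W_K|}\sum_{u\in\mathcal C}\hat\tau_K^J(-\Sigma_u\zeta)\,c(u).
\]
We write $\Lambda(\zeta)=\Lambda_I(W^3,\zeta)$. Note that $\Lambda_J(\mathcal C,\zeta)$ is the sum $\Lambda$ for the root system $\Phi_J$, the function $u\mapsto c(uw)$ on $W_J^3$, and the projection of $(w_i\zeta_i)$ to $V_J^3$. This restricted function inherits property (B). The vector $(\Sigma_u\zeta)^J$ is the same for all $u\in\mathcal C$, so~\eqref{langlands} gives
\begin{equation}\label{strata}
\frac1{|W|}\sum_{w\in W^3}c(w)=\sum_{J\subset I}\ \sum_{\mathcal C=W_J^3w}\tau_J(-\Sigma_w\zeta)\,\Lambda_J(\mathcal C,\zeta).
\end{equation}

We refer to the hyperplanes $(\Sigma_w\zeta,\omega_i)=0$ in $V^3$ as \emph{walls}.

\begin{lemma}\label{lem:wall}
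Let $\Phi$ be any reduced root system, possibly reducible, and let $c$ satisfy {\rm(B)}. If $\zeta\notin\Gamma$ and $\zeta$ lies on no wall, then $\Lambda(\zeta)=0$.
\end{lemma}

\begin{proof}
We use induction on the rank. In rank zero $\Gamma=V^3$, and there is nothing to prove.

The function $\Lambda$ is locally constant away from the walls. We first show that it does not jump at a point $\zeta^0\notin\Gamma$ lying on exactly one wall. Several pairs $(w,i)$ may define this wall. Since $\Sigma_w:V^3\to V$ is onto, each $w$ occurs with at most one $i$. For fixed $i$, the elements $w$ that occur form a union of cosets $\mathcal C$ of $W_J^3$, where $J=I\setminus\{i\}$. For $u$ in such a coset we have $\Sigma_u\zeta^0\in V_J$, and therefore
\[
(\Sigma_u\zeta^0,\omega_j^J)=(\Sigma_u\zeta^0,\omega_j)\neq0\qquad\text{for }j\in J .
\]
The terms of $\Lambda$ with $u\in\mathcal C$ that can change across the wall are those with $K\subset J$. Their total jump is $\pm\Lambda_J(\mathcal C,\zeta^0)$. The projected triple lies on no wall of $\Phi_J$. It is not in $\Gamma_J$, since otherwise~\eqref{levi} would give $\zeta^0\in\Gamma$. The jump thus vanishes by induction. It follows that $\Lambda$ takes a single value, away from the walls, on each connected component of the open set $V^3\setminus\Gamma$.

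We next find a convenient point in the component of $\zeta$. Choose a product of closed chambers containing $\zeta$. By convexity there is a linear function that is positive at $\zeta$ and non-positive on the part of $\Gamma$ in this product. It is positive at one of $(\zeta_1,0,0)$, $(0,\zeta_2,0)$, $(0,0,\zeta_3)$, say the first. The segment from $\zeta$ to $(\zeta_1,0,0)$ then avoids $\Gamma$. After a small change of $\zeta_1$, we may assume that the endpoint lies on no wall.

At this point the indicator functions depend only on $w_1$. By (B), the sum $c_0=\sum_{w_2,w_3}c(w)$ is independent of $w_1$. The pairs $(K,W_Kw_1)$ label the cones of the Weyl fan, the edges being the $w_1^{-1}\omega_i$ with $i\notin K$. Hence
\[
\Lambda(\zeta_1,0,0)=c_0\sum_\sigma(-1)^{\dim\sigma},
\]
where $\sigma$ runs over the cones, including $\{0\}$, whose edges all have negative inner product with $\zeta_1$. The fan triangulates the unit sphere, and the non-zero cones in the sum form the full subcomplex on the vertices in an open hemisphere. Scaling the barycentric coordinates of the other vertices to zero is a deformation retraction of the hemisphere onto this subcomplex. The subcomplex therefore has Euler characteristic one, and the sum is $1-1=0$.
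\end{proof}

\subsection{Proof of the selection rule}

\begin{proposition}\label{prop:horn}
Let $\lambda_1,\lambda_2,\lambda_3\in P_+$ and $k\geq0$, and let $c$ satisfy {\rm(S)} and {\rm(B)}. If $\sum_wc(w)\neq0$, then $(\lambda_1,\lambda_2,\lambda_3)\in\Gamma$.
\end{proposition}

\begin{proof}
Let $\varepsilon>0$. Choose strictly dominant $\zeta_i$ with $\sum_i|\zeta_i-\lambda_i|<\varepsilon$, such that all the numbers $(\Sigma_w\zeta,\omega_j^J)$ are non-zero. Some term $(J,\mathcal C)$ on the right of~\eqref{strata} is non-zero. Pick $w\in\mathcal C$ with $c(w)\neq0$ and put
\[
\xi=-(\Sigma_w\zeta)^J .
\]
The vector $\xi$ is dominant, because $\tau_J(-\Sigma_w\zeta)=1$. Lemma~\ref{lem:wall} for $\Phi_J$, together with~\eqref{levi}, gives
\begin{equation}\label{critical}
X_1+X_2+X_3=-\xi\qquad\text{with }X_i\in U_J\cdot w_i\zeta_i .
\end{equation}
We will show that $|\xi|\leq\varepsilon$.

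For $r>0$, let $\g_r$ be the sum of the root spaces with $(\beta,\xi)=r$, and let $m_r=\dim\g_r$. This space is $U_J$-invariant. The Hermitian operator $\operatorname{ad}X_i$ acts on it with the non-zero eigenvalues $(\beta,w_i\zeta_i)$. Let $m_{r,i}$ be the number of positive eigenvalues. It counts the roots $\beta$ of $\g_r$ with $w_i^{-1}\beta>0$. By~\eqref{critical}, the three operators add up to $-r$. Their positive subspaces therefore have no common non-zero vector, which forces
\[
m_{r,1}+m_{r,2}+m_{r,3}\leq2m_r .
\]
On the other hand, $(\rho,\xi)=\frac12\sum_r r\,m_r$ and $(w_i\rho,\xi)=\frac12\sum_r r\,(2m_{r,i}-m_r)$. Consequently
\begin{equation}\label{rhoineq}
\Big(\sum_iw_i\rho-\rho,\ \xi\Big)=\sum_{r>0}r\,(m_{r,1}+m_{r,2}+m_{r,3}-2m_r)\leq0 .
\end{equation}

We now take the inner product of the vector in (S) with the dominant vector $\xi$. By~\eqref{rhoineq} the part proportional to $k$ is non-positive, however large $k$ is. Thus
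\[
0\leq\Big(\sum_iw_i\lambda_i,\ \xi\Big)\leq(\Sigma_w\zeta,\xi)+\varepsilon|\xi|=-|\xi|^2+\varepsilon|\xi| ,
\]
and $|\xi|\leq\varepsilon$. Finally let $\varepsilon\to0$ in~\eqref{critical}. By compactness, a subsequence of the triples $(X_1,X_2,X_3)$ converges to a triple in the $U$-orbits of the $\lambda_i$ with sum zero.
\end{proof}

We can now prove part (iii) of the Theorem. The root lattice condition was obtained from~\eqref{Nformula}. Suppose that $(\lambda,\mu,\nu^*)\notin\Gamma$. Write $\NN$ as a polynomial $\Pi$ in the brackets
\[
[m+nk]=q^{-m/2}\,t^{-n/2}\,\theta(q^mt^n;p),
\]
divided by a product of brackets. Fix $p$ and a real irrational $\hbar$. By~\eqref{steinberg} and Proposition~\ref{prop:horn}, $\Pi$ vanishes at $t^{1/2}=e^{\pi i\hbar k}$ for all large integers $k$. These points are dense in the unit circle, and $\Pi$ is holomorphic in $t^{1/2}\in\mathbb C^*$. So $\Pi$ vanishes for all $t$. At fixed $t$ it is entire in $\hbar$, and hence it vanishes for all $\hbar$ as well. Thus $\NN\equiv0$. In view of~\eqref{cone}, this proves (iii).

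\section{Discussion}\label{sec:discussion}

We have extended the algebra of~\cite{BFHR} to all simple Lie algebras and determined the cone generated by its non-zero structure constants. Three questions remain open.

\medskip

The first concerns triples that lie in $\Gamma$ and satisfy the root lattice condition, but have zero tensor product multiplicity. The $so(5)$ example shows that $\NN$ can be non-zero for such a triple. We do not know whether it is always non-zero. If it is, the converse of (iii) holds for every $\g$.

\medskip

The second concerns the index itself. Our results are statements about difference operators. Their interpretation~\eqref{higgs} assumes that the $L_\lambda$ act in the same way on all full punctures. In types $D$ and $E$ this is an expectation that we have not derived, and it should lead to identities for elliptic hypergeometric integrals.

\medskip

The third is to understand the selection rule from the worldvolume of the defects. The dichotomy in Lemma~\ref{lem:wall} resembles supersymmetry breaking in a two-dimensional gauge theory with the D-term equation $X_1+X_2+X_3=0$. A theory of this kind with elliptic genus $\NN$ would account for the Horn inequalities directly.

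\appendix

\section{Zeros and poles of the coefficients}\label{app:zeros}

Here we prove Lemma~\ref{lem:coeff}. Conditions such as (b) and (c) are familiar from the residue description of Hecke algebras~\cite{GKV,Rains}. We derive them from~\eqref{Yop}.

\subsection*{Support and leading term}

Expanding~\eqref{Yop} writes $\mathsf Y^\lambda$ as a combination of elements $T^\gamma w\in\widehat W$ that lie below $T^\lambda$ in the Bruhat order. The only $x$-dependent denominators are brackets of affine roots. It is standard that such elements have $\gamma\in\wt(\lambda)$, and that $T^\lambda$ is the shortest element of $T^\lambda W$~\cite[Chapter 2]{Macdonald}. So the only contribution to $A_{\lambda,\lambda}$ comes from taking the first term in every $\mathsf R_{\mathsf a_r}$. This gives (a) for $\gamma=\lambda$, and $W$-invariance gives the rest of (a).

\subsection*{Poles}

Let $z$ be a generic point of the hyperplane $x_\alpha=n$. On the orbit $\widehat Wz$, a bracket $[\mathsf a]$ vanishes only where $\mathsf a=0$. There the residues of the two terms in~\eqref{Rop} cancel. Hence $\mathsf Y^\lambda$ preserves germs of holomorphic functions along $\widehat Wz$.

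Put $y=z+\gamma$, so that $s_\alpha y=z+\gamma'$. Since $z$ is generic, $Wy\cap(z+P)=\{y,s_\alpha y\}$. Apply $L_\lambda$ to the invariant germ that equals $1$ near $Wy$ and $0$ near the other points of the orbit. We find that $A_{\lambda,\gamma}+A_{\lambda,\gamma'}$ is holomorphic at $z$. This proves (b) if $\gamma=\gamma'$.

If $\gamma\neq\gamma'$, then $y$ has trivial stabilizer in $W$. We may therefore also use the invariant germ that is supported near $Wy$ and equals $x_\alpha-y_\alpha$ near $y$. It shows that $(x_\alpha-n)(A_{\lambda,\gamma}-A_{\lambda,\gamma'})$ is holomorphic at $z$, which completes (b).

\subsection*{Zeros}

By $W$-invariance we may assume $\alpha>0$. Let $z$ be a generic point of the hyperplane $x_\alpha+m+k=0$. Since $k$ is generic, $\widehat W$ acts freely on the orbit of $z$, and all coefficients in~\eqref{Yop} are finite on this orbit. At each point $y$ of the orbit exactly one affine root $\mathsf a_y$ takes the value $-k$. Call $y$ positive if $\mathsf a_y$ is positive. The point $z$ is positive, with $\mathsf a_z=x_\alpha+m$.

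The element $\pi$ permutes the positive points. If $y$ is positive, then so is $s_iy$, unless $\mathsf a_y=\mathsf b_i$. In that case the coefficient of $s_i$ in $\mathsf T_r$ vanishes at $y$. Hence $(\mathsf Y^\lambda f)(z)$ depends only on the values of $f$ at positive points.

For $y=w(z+\gamma)$ we have $\mathsf a_y=x_{w\alpha}+m-\gamma_\alpha$, which is negative when $m<\gamma_\alpha$. Taking $f$ to be the indicator function of $W(z+\gamma)$ gives $A_{\lambda,\gamma}(z)=0$. This proves (c).

\section{Local analysis at integer coupling}\label{app:local}

Here we prove Lemma~\ref{lem:local}. The argument takes place at a generic point of a single hyperplane, where only one pair of roots produces singularities.

\subsection*{The conjugated operator}

For a positive integer $k$, define the $W$-antisymmetric function
\[
\Delta(x)=\prod_{\beta>0}\ \prod_{|m|<k}[x_\beta+m].
\]
The coefficients of $\Delta L_\lambda\Delta^{-1}$ are $A_{\lambda,\gamma}B_\gamma$, where
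\[
B_\gamma(x)=\prod_{\beta:\,\gamma_\beta>0}\ \prod_{m=0}^{\gamma_\beta-1}\frac{[x_\beta+m+1-k]}{[x_\beta+m+k]} .
\]
We claim that these coefficients also satisfy Lemma~\ref{lem:coeff}(b).

The formula for $B_\gamma$ makes sense for all $k$. Let $k$ vary near the given integer, and let $x$ vary near a generic point of $x_\alpha=n$. By Lemma~\ref{lem:coeff}(c), the poles of $B_\gamma$ are canceled by zeros of $A_{\lambda,\gamma}$. Hence $(x_\alpha-n)A_{\lambda,\gamma}B_\gamma$ is jointly holomorphic in $(x,k)$. It therefore suffices to show that $B_\gamma=B_{\gamma'}$ on the hyperplane when $k$ is generic.

On those cosets of $\mathbb Z$ in $\mathbb C$ where $[u]$ has no zero, choose any nowhere vanishing function $g$ with $g(u+1)=[u]\,g(u)$. Put $\Omega(x)=\prod_{\beta\in\Phi}g(k+x_\beta)$. Then
\[
B_\gamma(x)=(-1)^{2\hgt\gamma}\,\frac{\Omega(x)}{\Omega(x+\gamma)} .
\]
The function $\Omega$ is $W$-invariant, $\gamma-\gamma'\in Q$, and $x+\gamma'=s_\alpha(x+\gamma)$ on the hyperplane. This proves the claim.

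\subsection*{A triangular basis}

Fix a root $\alpha>0$ and write $s=s_\alpha$. Let $z$ be a point with $z_\alpha\in\mathbb Z$ and $[z_\beta+m]\neq0$ for all $\beta\neq\pm\alpha$ and $m\in\mathbb Z$. The lattice $X=z+P$ is $s$-invariant. Call $y\in X$ \emph{inner} if $|y_\alpha|<k$, and \emph{outer} otherwise. Put $\cO=\mathbb C[[\epsilon]]$.

Difference operators act on families $f=(f_y(\epsilon))_{y\in X}$ of Laurent series, where $f_y$ stands for the expansion of a function at $y+\epsilon\alpha/2$. The reflection acts by $(sf)_y(\epsilon)=f_{sy}(-\epsilon)$. Let $\mathcal E$ be the space of even families without poles. For $f\in\mathcal E$ we have $f_y(0)=f_{sy}(0)$, so any $W$-invariant operator satisfying Lemma~\ref{lem:coeff}(b) preserves $\mathcal E$. Thus $L_\lambda$ preserves
\[
\mathcal F=\mathcal E\oplus\Delta^{-1}\mathcal E .
\]

The function $\Delta$ is odd, has simple zeros at the inner points, and is non-zero at the outer ones. Splitting a family into its even and odd parts gives the following description. A family lies in $\mathcal F$ exactly when it has no poles at outer points, at most simple poles at inner points, and equal residues at $y$ and $sy$. Let $\delta_y(f)=f_y$ and define
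\[
e_y=\begin{cases}\delta_y,&|y_\alpha|\geq k,\\ \epsilon\,\delta_y,&-k<y_\alpha\leq0,\\ \delta_y-\delta_{sy},&0<y_\alpha<k .\end{cases}
\]
These functionals identify $\mathcal F$ with $\cO^X$. The change of basis is triangular, since $sy<y$ in the last case. Therefore
\[
e_yL_\lambda=\sum_{y'\leq y+\lambda}M_{y,y'}\,e_{y'},\qquad M_{y,y'}\in\cO,
\]
where the sum is finite. The leading coefficient is
\[
M_{y,y+\lambda}=\epsilon^{\chi(y)-\chi(y+\lambda)}A_\lambda(y+\epsilon\alpha/2),
\]
where $\chi$ is the indicator function of $-k<y_\alpha\leq0$. The numerator of~\eqref{extreme} has a simple zero when $y_\alpha\leq-k<y_\alpha+\lambda_\alpha$, and the denominator has one when $y_\alpha\leq0<y_\alpha+\lambda_\alpha$. There are no other zeros. So $A_\lambda$ has order $\chi(y+\lambda)-\chi(y)$ in $\epsilon$, and \emph{the leading coefficient is a unit of $\cO$}.

Let $\mathcal M$ be the module of sums $\sum_yg_ye_y$ with $g_y\in\cO$ and support bounded above. By triangularity every $L_\eta$, $\eta\in P$, acts bijectively on $\mathcal M$. Moreover, for any fixed $y$, every element of $\mathcal M$ can be written uniquely as $e_y\sum_\eta F_\eta L_\eta$ with $F_\eta\in\cO$.

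\subsection*{Proof of part (a)}

For outer $y$ we have $e_y=\delta_y$, while the inner $e_y$ involve only inner $\delta_y$. So if $y$ and $y'$ are outer, the matrix elements $\la y+\epsilon\alpha/2|F|y'+\epsilon\alpha/2\ra$ and the coefficients of $\Psi(y'+\epsilon\alpha/2,\,y+\epsilon\alpha/2)$ lie in $\cO$.

Now let $x$ and $x'$ be admissible. The only possible polar divisors through $x$ are the hyperplanes $\{z:z_\alpha=x_\alpha\}$. For generic $z$ on such a hyperplane, both $z$ and $z+x'-x$ are outer. The functions in question thus have no pole along it. A meromorphic function with no polar divisor through $x$ is holomorphic at $x$.

\subsection*{Proof of part (b)}

Take $\alpha=\alpha_j$ and $z=o+v$, where $v$ is small and generic subject to $v_\alpha=0$. Then $z_\alpha=k$.

The involution $g(\epsilon)\delta_y\mapsto g(-\epsilon)\delta_{sy}$ preserves the finite $\cO$-span of the $e_y$ and commutes with $L_\lambda$. It exchanges $e_y$ and $e_{sy}$ for outer $y$. It sends $e_y$ to $-e_y$ if $0\leq y_\alpha<k$, and to $-e_y-\epsilon\,e_{sy}$ if $-k<y_\alpha<0$. Modulo $\epsilon$, all inner basis vectors are therefore odd. The even part has the basis
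\[
\phi_y=e_y+e_{sy}\pmod\epsilon,\qquad y_\alpha\geq k .
\]
It follows that $\phi_yL_\lambda$ is a non-zero multiple of $\phi_{y+\lambda}$ plus a combination of lower $\phi_{y'}$.

Let $\mathcal M^+\subset\mathcal M/\epsilon\mathcal M$ consist of the sums of the $\phi_y$ with support bounded above. If $\mu\in P_+$ and $\mu_\alpha=0$, translation by $\mu$ permutes the set $\{y_\alpha\geq k\}$, so $L_\mu$ is bijective on $\mathcal M^+$. Hence $\hA_j$ preserves $\mathcal M^+$. For $\eta_\alpha\geq0$, the leading term of $\phi_zL_\eta$ is a non-zero multiple of $\phi_{z+\eta}$. Every $y$ with $y_\alpha\geq k$ has the form $z+\eta$ with $\eta_\alpha\geq0$, so triangularity gives $\mathcal M^+=\phi_z\hA_j$.

Let $x$ be admissible and put $y=x+v$. Then $e_y+e_{sy}\equiv(e_z+e_{sz})F$ modulo $\epsilon$ for some $F\in\hA_j$. For outer $y'$ we have $e_{y'}\equiv e_z\Psi(y',z)$, and $e_z$ generates $\mathcal M/\epsilon\mathcal M$ freely over $\hA$. Therefore
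\[
\frac{\Psi(x+v,\,o+v)+\Psi(s_jx+v,\,o+v)}{1+\Psi(s_jo+v,\,o+v)}\in\hA_j .
\]
By part (a), each coefficient of this series is continuous at $v=0$. Letting $v\to0$ proves (b).

\end{document}
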